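\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathcal U_\zeta}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fB}{\mathfrak B}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\IC}{\mathcal I}
\newcommand{\hrho}{\widehat\rho}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Mock modular characters at root of unity]{Mock modular characters of quantum affine $\mathfrak{sl}_2$\\ at root of unity}
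\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge3$ be an odd integer, let $\zeta$ be a primitive $p$-th root of unity, and let $\U$ be the Lusztig form of quantum affine $\mathfrak{sl}_2$ at $\zeta$. We prove that the modularity theorem of Kac and Peterson fails for simple integrable $\U$-modules, for every such $p$. Up to a scalar series, the character of the simple module of highest weight $(p-2)\Lambda_0+(p-1)\Lambda_1$ is obtained from the massless $N=4$ superconformal character of central charge $6(p-2)$ by inverting a matrix of Virasoro characters. For $p=3$ we determine the scalar as well. This gives closed formulas for the characters of all simple integrable highest weight modules of level divisible by $3$, and their non-modular part is governed by the mock modular form of Mathieu moonshine.
\end{abstract}

\keywords{Quantum affine algebra at root of unity, character formula, mock modular form, Nichols algebra}
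\subjclass[2020]{17B37, 17B69, 11F37}
\maketitle

\section{Introduction}

The integrable highest weight modules of an affine Kac--Moody algebra have modular characters. This was proved by Kac and Peterson \cite{KP} from the Weyl--Kac formula, and Zhu \cite{Zhu} later derived it from the theory of vertex operator algebras. The characters do not change when the algebra is quantized at a generic parameter. Frenkel and Jing \cite{FJ} initiated the search for a matching theory of quantum vertex algebras, and Kong \cite{K} has recently extended this theory to roots of unity. It is therefore natural to ask what the simple characters are at a root of unity, and whether they are still modular.

At a root of unity the Weyl modules can be reducible. Chari and Jing \cite{CJ} showed that in simply-laced type the Weyl modules of level one stay simple when the order of the root is prime to the Coxeter number. The Shapovalov determinant at level one was computed by Brundan and Kleshchev \cite{BK}, and Lai \cite{Lai} found families of reducible Weyl modules in the parallel case of prime characteristic. All closed formulas for simple characters that we know of in this setting are built from theta and eta functions.

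In this paper we compute a family of simple characters which are not of this kind. Let $\U$ be the Lusztig form of quantum affine $\mathfrak{sl}_2$ at a root of unity of odd order $p\ge 3$, and let $L$ be its simple module of highest weight $(p-2)\Lambda_0+(p-1)\Lambda_1$. The character of $L$ is a combination of Weyl--Kac characters of level $2p-3$, with $p-1$ unknown series as coefficients. We multiply the vector of these coefficients by a square matrix made of the characters of the $(p,2p-1)$ Virasoro minimal model. The result is proportional to the vector of theta coefficients of
\[
\frac{\vartheta(w)^2}{\eta^3\,\vartheta(w^2)}\sum_{n\in\Z}x^{(p-1)n^2}w^{2(p-1)n}\,\frac{x^nw+1}{x^nw-1},\qquad x=e^{-p\delta}
\]
(Theorem \ref{thm:main}). This function is the massless $N=4$ superconformal character of Eguchi and Taormina \cite{ET}. It follows that no normalization of $\ch L$ is modular (Theorem \ref{thm:nonmod}). Mock modular characters are familiar for affine Lie \emph{super}algebras \cite{KW}, but here there is no odd root. For $p=3$ we find the factor of proportionality, and so obtain all simple integrable characters of level divisible by $3$ (Corollary \ref{coro:three}). For $p>3$ we do not determine this factor. It plays no role in the failure of modularity.

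There are two difficulties. The first is that in affine type no dominant weight lies in the lowest alcove, and Weyl modules can have infinite length. We therefore replace the character of a simple module by the Poincar\'e series of its homology over a Nichols algebra. By Kapranov and Schechtman \cite{KS}, who build on \cite{BFS}, this homology is a stalk of an intersection complex on a configuration space. Sawin and Whitehead \cite{SW} proved that such series satisfy one functional equation for each simple reflection.

The second difficulty is that these functional equations leave $p-1$ series undetermined, just as Weyl group invariance does. We obtain the missing condition from Poincar\'e duality for configurations on the projective line. It says that the residues of the Poincar\'e series, suitably normalized, are unchanged when the homological variable $t$ is inverted. As in Kazhdan--Lusztig theory \cite{KL}, a self-dual quantity without negative powers of $t$ is constant. We apply this to a determinant of residues. The resulting identity prescribes the poles of a meromorphic function of $t$, and the Appell--Lerch sum above is its partial fraction expansion at $t=1$.

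Section \ref{sec:main} fixes notation and states the results. In Section \ref{sec:poincare} we introduce the Poincar\'e series and prove the duality. Section \ref{sec:res} studies their residues. The character formula is proved in Section \ref{sec:formula}, and its modular properties in Section \ref{sec:mod}.

We write $\N=\{0,1,2,\dots\}$. The integer $p\ge3$ is odd, and need not be prime.

\section{Quantum affine $\mathfrak{sl}_2$ at root of unity}\label{sec:main}

In this section we recall the simple integrable modules and state the main results.

\subsection{Simple modules}
Let $(c_{ij})_{i,j\in\{0,1\}}$ be the Cartan matrix of type $A_1^{(1)}$, with simple roots $\alpha_i$ and fundamental weights $\Lambda_i$. Let $\U$ be Lusztig's divided power algebra \cite{L2} at a primitive $p$-th root of unity $\zeta$. Modules are graded by the affine weight lattice. For a dominant weight $\lambda$, we denote by $L(\lambda)$ the simple $\U$-module and by $V(\lambda)$ the simple $\widehat{\mathfrak{sl}}_2$-module of highest weight $\lambda$. If $\lambda=(a_0-1)\Lambda_0+(a_1-1)\Lambda_1$, we also write $L[a_0,a_1]=L(\lambda)$ and call $\kappa=a_0+a_1$ the \emph{shifted level}. The weight is \emph{restricted} if $1\le a_0,a_1\le p$. Put
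\[
\ch L(\lambda)=\sum_{d,m\in\N}\dim L(\lambda)_{\lambda-d\alpha_0-m\alpha_1}\,y^{a_1-1+2d-2m}q^d,
\]
and likewise for $V(\lambda)$. Thus $q$ is a grading variable, not the quantum parameter.

The next lemma is proved by Lusztig's argument for finite type \cite[\S7]{L1}.

\begin{lem}\label{lem:restricted}
Let $\lambda$ be restricted, and let $v\in L(\lambda)$ be a highest weight vector. Then $v$ generates $L(\lambda)$ under $F_0,F_1$, and its multiples are the only vectors killed by $E_0,E_1$. For dominant $\lambda'$ we have
$\ch L(\lambda+p\lambda')=\ch L(\lambda)\cdot\ch V(\lambda')(y^p,q^p)$.
\end{lem}

\begin{proof}
We have $F_i^{(p)}v=0$. For $i\ne j$, the higher Serre relations \cite[7.1.7]{L2} express $F_i^{(p)}F_j$ through $F_i^{(r)}F_jF_i^{(p-r)}$ with $0\le r\le2<p$. So the span of the words in $F_0,F_1$ applied to $v$ is stable under $F_i^{(p)}$, and is all of $L(\lambda)$. The second claim follows by using the contravariant form.

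Make $V(\lambda')$ a $\U$-module by the quantum Frobenius map \cite[35.1.9]{L2}. On $L(\lambda)\otimes V(\lambda')$ the elements $E_i,F_i$ act on the first factor only. On $v\otimes V(\lambda')$ the elements $E_i^{(p)},F_i^{(p)}$ act as the Chevalley generators of $\widehat{\mathfrak{sl}}_2$. By the first two claims the tensor product is simple.
\end{proof}

\subsection{The character formula}
Let $K=\C((q^{1/n_0}))$, where $n_0$ is sufficiently divisible, and put $x=q^p$. Define
\[
A_{r,\kappa}(y,q)=\sum_{b\equiv r\ (2\kappa)}q^{b^2/4\kappa}(y^b-y^{-b}),
\]
and let $\A_\kappa(y,q)$ be the $K$-span of the $A_{r,\kappa}(y,q)$ with $0<r<\kappa$. We also use these functions in the variables $(w,x)$, together with
\begin{gather*}
(x)_\infty=\prod_{n\ge1}(1-x^n),\qquad \eta=x^{1/24}(x)_\infty,\qquad
\Theta_e(w)=\sum_{m\equiv e\ (2)}x^{m^2/4}w^m,\\
\vartheta(w)=\sum_{j\in\frac12+\Z}(-1)^{j-\frac12}x^{j^2/2}w^j
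=x^{1/8}(w^{1/2}-w^{-1/2})(x)_\infty\prod_{n\ge1}(1-x^nw)(1-x^n/w).
\end{gather*}
Note that $\vartheta(w^2)=A_{1,2}(w,x)$. The massless $N=4$ character of central charge $6k$ and isospin $0$ is (see \cite{ET} and \cite[(4.1)]{EH})
\begin{equation}\label{eq:massless}
\M_k(w)=\frac{\vartheta(w)^2}{\eta^3\vartheta(w^2)}\,\mu_{k+1}(w),\qquad
\mu_m(w)=\sum_{n\in\Z}x^{mn^2}w^{2mn}\frac{x^nw+1}{x^nw-1}.
\end{equation}
It satisfies $\M_k(1)=1$.

The \emph{numerator} of $L[a_0,a_1]$ is
\[
N[a_0,a_1]=q^{a_1^2/4\kappa-1/8}A_{1,2}(y,q)\,\ch L[a_0,a_1].
\]
It lies in $\A_\kappa(y,q)$ by Weyl group invariance. For $V(\lambda)$ the same expression equals $A_{a_1,\kappa}(y,q)$. Let $I=\{1,3,\dots,2p-3\}$, and define $\mathsf E_\nu\in K$ by
\[
N[p-1,p]=\sum_{\nu\in I}\mathsf E_\nu\,A_{\nu,2p-1}(y,q).
\]
Then $\mathsf E_p\in1+q\Z[[q]]$. For $\nu\in I$ and $0<s<p$ put
\[
\chi_{\nu,s}=\frac1\eta\sum_{\pm}\ \pm\sum_{\substack{b\equiv s+p\ (2p)\\ b\equiv\pm\nu\ (2p-1)}}x^{b^2/(4p(2p-1))}.
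\]
Up to sign, these are the characters of the $(p,2p-1)$ Virasoro minimal model.

\begin{thm}\label{thm:main}
The matrix $(\chi_{\nu,s})$ is invertible, and there is $\epsilon\in K^\times$ such that
\begin{equation}\label{eq:main}
\sum_{\nu\in I}\sum_{s=1}^{p-1}(-1)^s\,\mathsf E_\nu\,\chi_{\nu,s}\,\frac{A_{s,p}(w,x)}{A_{1,2}(w,x)}=\epsilon\,\M_{p-2}(w).
\end{equation}
If $p=3$, then $\epsilon=-x^{-1/60}$.
\end{thm}

By a \emph{modular function} we mean the expansion at $\infty$, with $x=e^{2\pi\sqrt{-1}\tau}$, of a meromorphic modular function for some subgroup of finite index in $SL_2(\Z)$. Using $q$ in place of $x$ gives the same notion.

\begin{thm}\label{thm:nonmod}
For every odd $p\ge3$, the ratios $\mathsf E_\nu/\mathsf E_p$ are not all modular functions. In particular, no nonzero $K$-multiple of $\ch L[p-1,p]$ is a Jacobi form for a subgroup of finite index.
\end{thm}

Let $Z=2w+20+2w^{-1}+O(x)$ be the elliptic genus of a K3 surface, a weak Jacobi form of weight $0$ and index $1$. The mock modular form $H=2x^{-1/8}(-1+45x+231x^2+\cdots)$ of Mathieu moonshine \cite{EOT} is defined by
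\begin{equation}\label{eq:EOT}
Z=24\M_1(w)-H\,\vartheta(w)^2/\eta^3.
\end{equation}

\begin{coro}\label{coro:three}
Let $p=3$. Then
\[
q^{3/8}\ch L(\Lambda_0+2\Lambda_1)=\frac{H}{24\eta^2}\sum_{n\in\Z}q^{3n^2}y^{6n}+\sum_{\nu=1,3}g_\nu\frac{A_{\nu,5}(y,q)}{A_{1,2}(y,q)},
\]
where $g_1,g_3$ are the modular functions determined by
\[
\sum_{\nu,s}(-1)^sg_\nu\chi_{\nu,s}A_{s,3}(w,x)=-\tfrac1{24}A_{1,2}(w,x)Z.
\]
Every dominant weight of level divisible by $3$ has the form $\lambda+3\lambda'$ modulo $\Z\delta$, with $\lambda'$ dominant and $\lambda\in\{0,\ \Lambda_0+2\Lambda_1,\ 2\Lambda_0+\Lambda_1\}$. So this formula, the diagram symmetry and Lemma \ref{lem:restricted} give the characters of all simple integrable highest weight modules of these levels.
\end{coro}

\begin{rem}
For $p=3$, solving \eqref{eq:main} to low order gives
\[
\ch L(\Lambda_0+2\Lambda_1)=(1+q^6+2q^9+\cdots)\ch V(\Lambda_0+2\Lambda_1)-(q^2+2q^5+3q^8+\cdots)\ch V(3\Lambda_0).
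\]
\end{rem}

\begin{rem}
The modules $L[p-1,p]$ are smooth and weighted, so they are among the modules to which \cite{K} attaches equivariant $\phi$-coordinated quasi-modules. Theorem \ref{thm:nonmod} rules out a modularity theorem of Zhu's type for this class. Our proofs do not use the results of \cite{K}.
\end{rem}

\section{Poincar\'e series}\label{sec:poincare}

In this section we attach to each restricted simple module a series in one more variable $t$, and establish its functional equations and its duality.

\subsection{Configuration spaces}
Let $\fu$ be the Nichols algebra with generators $F_0,F_1$ and braiding coefficients $\zeta^{c_{ij}}$. Fix a restricted module $L=L[a_0,a_1]$. Let $\fB\supset\fu$ be the Nichols algebra with a third generator $F_\infty$, whose braiding coefficients with $F_i$ are both $\zeta^{1-a_i}$, and with itself $-1$.

The part $\fB_1$ of degree one in $F_\infty$ is the free right $\fu$-module on $(\ad\fu)F_\infty$. The only vectors of $(\ad\fu)F_\infty$ killed by the left skew derivations $\partial_0,\partial_1$ are the multiples of $F_\infty$; see \cite[\S\S13.1--13.2]{HS}. After rescaling on each weight space, $\partial_i$ satisfies with $\ad F_j$ the commutation relation of $E_i$ with $F_j$. By Lemma \ref{lem:restricted} we may therefore identify $(\ad\fu)F_\infty$ with $L$, and $L$ becomes a $\fu$-module. Let $h^j(d,m)$ be the dimension of $\Tor_j^\fu(\C,L)$ in degree $d$ for $F_0$ and $m$ for $F_1$. The bar complex of $\fB$ in degree one for $F_\infty$ computes $\C\otimes^{\mathbf L}_\fu\fB_1\otimes^{\mathbf L}_\fu\C$, shifted by one. Hence
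\begin{equation}\label{eq:tor}
h^j(d,m)=\dim\Tor_{j+1}^{\fB}(\C,\C)_{(d,m,1)}.
\end{equation}
We define the \emph{Poincar\'e series}
\[
P[a_0,a_1]=q^{a_1^2/4\kappa}\sum_{j,d,m}(-t)^jh^j(d,m)\,y^{a_1+2d-2m}q^d.
\]
Since $L$ is cyclic, its value at $t=0$ is $q^{a_1^2/4\kappa}y^{a_1}$. A bar denotes the substitution $t\mapsto t^{-1}$. We call a series \emph{self-dual} if it is fixed by the bar, and \emph{regular} if it has no negative powers of $t$.

Let $X_{d,m}=\Sym^d\C\times\Sym^m\C$ be the space of $d$ points of colour $0$ and $m$ points of colour $1$. On the locus of distinct nonzero points, consider the rank one local system with the following monodromies: $-\zeta^2$ when two points of one colour are exchanged, $\zeta^{-4}$ when a point turns around a point of the other colour, and $\zeta^{2-2a_i}$ when a point of colour $i$ turns around $0$. Let $\IC_{d,m}$ be its perverse intermediate extension to $X_{d,m}$. The monodromy is finite, so the theory of weights \cite{Sai} applies, and $\IC_{d,m}$ is pure of weight $n=d+m$.

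The following argument is the one used in \cite{S} over finite fields.

\begin{lem}\label{lem:pure}
The degree $-j$ cohomology of the stalk of $\IC_{d,m}$ at the origin has dimension $h^j(d,m)$ and is pure of weight $n-j$. The group $H^j_c(X_{d,m},\IC_{d,m})$ has the same dimension and is pure of weight $n+j$.
\end{lem}

\begin{proof}
Kapranov and Schechtman \cite[\S3.3]{KS} identify $\Tor_j$ of a Nichols algebra with the degree $-j$ stalk, on the main diagonal, of the intermediate extension of the local system given by the braiding twisted by the sign. Apply this to $\fB$ and use \eqref{eq:tor}. Translating the point of colour $\infty$ to $0$ accounts for the shift by one.

Dilations contract $X_{d,m}$ to the origin, so the stalk equals $H^{-j}(X_{d,m},\IC_{d,m})$. The former has weights $\le n-j$ and the latter has weights $\ge n-j$. The last claim follows from Verdier duality, since the dual local system is the complex conjugate one.
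\end{proof}

\begin{prop}\label{prop:dual}
Let $P=P[a_0,a_1]$ and $P'=P[a_0',a_1']$ belong to restricted weights whose shifted levels have sum divisible by $p$. If $p\mid b$, then the coefficient of $y^b$ in $\overline PP'$ is self-dual.
\end{prop}

\begin{proof}
Fix $d,m$ with $a_1+a_1'+2d-2m\equiv0\pmod p$. Then also $a_0+a_0'+2m-2d\equiv0$. Extend $\IC_{d,m}$ to an intersection complex $\IC$ on $\overline X=\Sym^d\mathbb P^1\times\Sym^m\mathbb P^1$. A point of colour $1$ turning around $\infty$ has monodromy
\[
\zeta^{-4(m-1)+4d+2a_1-2}=\zeta^{2-2a_1'},
\]
and a point of colour $0$ has monodromy $\zeta^{2-2a_0'}$.

Stratify $\overline X$ by the numbers $d',m'$ of points at $\infty$. The stratum is $X_{d-d',m-m'}$. Using the coordinate $1/z$ for the points near $\infty$, we get an \'etale neighbourhood of it which is open in $X_{d-d',m-m'}\times X_{d',m'}$. There the local system is the exterior product of those for $(a_0,a_1)$ and $(a_0',a_1')$, twisted by roots of products of the functions $1-z/z'$, with $z$ finite and $z'$ near $\infty$. These functions equal $1$ on the stratum. So the restriction of $\IC$ to the stratum is $\IC_{d-d',m-m'}$ tensored with the stalk at the origin of the complex attached to $(a_0',a_1')$ on $X_{d',m'}$.

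The polynomial $\sum_{j,k}(-1)^jt^{n-k}\dim\operatorname{gr}^W_kH^j_c$ is additive over strata. By Lemma \ref{lem:pure}, its value on $(\overline X,\IC)$ is the coefficient of $\overline PP'$ in total degree $(d,m)$. Since $\overline X$ is projective, $H^j(\overline X,\IC)$ is pure of weight $n+j$ and has the same dimension as $H^{-j}(\overline X,\IC)$. Hence this coefficient is self-dual.
\end{proof}

\subsection{Functional equations}
The next result is the form taken by the Kubota functional equation of Sawin and Whitehead \cite{SW} on the Betti numbers of a Nichols algebra. We have rewritten it in terms of the weight $b$.

\begin{thm}[Sawin--Whitehead]\label{thm:SW}
Let $\fB$ be a Nichols algebra of diagonal type whose braiding coefficients $q_{ij}$ are roots of unity. Suppose that $q_{11}$ has order $p$, and that $q_{1j}q_{j1}=q_{11}^{-n_j}$ with $0\le n_j<p$ for all $j\ne1$. Fix $d_j\in\N$ for $j\ne1$. Let $h^k\langle b\rangle$ be the dimension of $\Tor_k^\fB(\C,\C)$ in the multidegree $(d_j)$ for which $b=1+\sum_{j\ne1}n_jd_j-2d_1$, and $0$ if there is no such $d_1\in\N$. Then, for all $k$ and $0<a<p$, the numbers
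\[
h^k\langle a+pi\rangle-h^{k-1}\langle 2p-a+pi\rangle\qquad\text{and}\qquad h^k\langle p+pi\rangle
\]
are even functions of $i\in\Z$.
\end{thm}

We work with series $P=\sum_bP_by^b$ which are finite sums of monomials in $y,q^{1/n_0}$ times elements of $\C[t^{\pm1}][[y^{-2},y^2q]]$. Put
\[
\xi=y^{-p},\qquad \ell_a=\frac{y^a-ty^{-a}}{1-t^2\xi^2}\quad(0<a<p),\qquad \ell_p=y^p.
\]
Since $y^a=\ell_a+t\xi\ell_{p-a}$ for $0<a<p$, we have $P=\sum_{a=1}^pf_a(\xi)\ell_a$, where
\begin{equation}\label{eq:fa}
f_a=\sum_i(P_{a+pi}+tP_{2p-a+pi})\xi^{-i}\quad(0<a<p),\qquad f_p=\sum_iP_{p+pi}\xi^{-i}.
\end{equation}
At shifted level $\kappa$ the diagram symmetry acts by the involution
\[
\sigma(y^bq^d)=y^{\kappa-b}q^{d+(\kappa-2b)/4}.
\]
It is multiplicative when levels are added. It sends $P[a_0,a_1]$ to $P[a_1,a_0]$, $N[a_0,a_1]$ to $N[a_1,a_0]$, and $A_{r,\kappa}$ to $A_{\kappa-r,\kappa}$. At level $p$ it exchanges $\Theta_0(\xi)$ and $\Theta_1(\xi)$.

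\begin{de}
A series $P$ is a \emph{solution of level $\kappa$} if the series \eqref{eq:fa} of both $P$ and $\sigma P$ are invariant under $\xi\mapsto\xi^{-1}$. They are then Laurent polynomials in $\xi$ in each degree in $q$. The \emph{residue} of $P$ is the vector $\rho(P)$ with entries
\[
\rho_a(P)=f_a(t)-f_{p-a}(t)\in\C[t^{\pm1}]((q^{1/n_0})),\qquad 0<a<p.
\]
\end{de}

Since $\rho_{p-a}=-\rho_a$, we use the entries with odd $a$ as coordinates of the row vector $\rho$. By Theorem \ref{thm:SW} and \eqref{eq:tor}, every $P[a_0,a_1]$ is a solution of level $a_0+a_1$. If $P$ is a solution of level $\kappa$, then $\Theta_e(\xi)P$ is one of level $\kappa+p$, and
\begin{equation}\label{eq:rhotheta}
\rho(\Theta_e(\xi)P)=\Theta_e(t)\rho(P).
\end{equation}
The minimal resolution of $\C[F_1]/(F_1^{a_1})$ over $\C[F_1]/(F_1^p)$ shows that
\begin{equation}\label{eq:top}
P[a_0,a_1]=q^{a_1^2/4\kappa}\big(\ell_{a_1}+O(q)\big).
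\end{equation}

For $N=\sum_bN_by^b\in\A_\kappa(y,q)$, let $\ev(N)$ be the vector with entries $\ev_a(N)=\sum_{b\equiv a\ (p)}N_b$.

\begin{lem}\label{lem:tone}
There is $c\in K^\times$ such that $\rho(P[a_0,a_1])|_{t=1}=c\,\ev(N[a_0,a_1])$ for all restricted weights.
\end{lem}

\begin{proof}
Let $D=(x)_\infty\prod_{n\ge0}(1-x^n\xi^2)(1-x^{n+1}\xi^{-2})$. It is fixed by $\sigma$ at level $0$. Let $P$ be a solution of level $\kappa$, and put $t=1$. Then $DP$ and $\sigma(DP)$ are odd under $y\mapsto y^{-1}$, so $DP\in\A_\kappa(y,q)$. Moreover $\ev(DP)=(x)_\infty^3\rho(P)$. For the trivial module we get $DP[1,1]=c_0A_{1,2}$ with $c_0\in K^\times$. The Euler characteristic of $\Tor^\fu(\C,L)$ is $\ch L/\ch\fu$, so $P[a_0,a_1]/P[1,1]=N[a_0,a_1]/A_{1,2}$ at $t=1$. Hence $DP[a_0,a_1]=c_0N[a_0,a_1]$, and we take $c=c_0(x)_\infty^{-3}$.
\end{proof}

\section{Residues}\label{sec:res}

This section is concerned with the restricted modules whose shifted level is $-1$ modulo $p$. We write
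\[
P^a=P[p-1-a,a],\quad N^a=N[p-1-a,a]\quad(0<a<p-1),\qquad P^*=P[p-1,p].
\]

\subsection{Growth}
Let $P$ be a solution in which all exponents of $y$ have the same parity, and let $0<a<p$ have that parity. Write $P_{a,i}=P_b$ for the unique $b\equiv\pm a\pmod{2p}$ with $ip<b<(i+1)p$, and put $Q_{a,i}=P_{a,i}+tP_{a,i+1}$. The symmetry of \eqref{eq:fa} says that $Q_{a,-i}=Q_{a,i}$ and $P_{p-pi}=P_{p+pi}$. Thus, for $i\ge1$,
\begin{equation}\label{eq:in}
P_{a,-i}=(-t)^iP_{a,0}+\sum_{j=1}^i(-t)^{i-j}Q_{a,j},\qquad P_{p-pi}=P_{p+pi}.
\end{equation}
We have $\rho_a(P)=\sum_{i\in\Z}(-t)^iQ_{a,i}$, and this sum telescopes. Therefore, $q$-adically,
\begin{equation}\label{eq:rho}
\rho_a(P)=\lim_{i\to\infty}(-t)^{-i}P_{a,-i}=P_{a,0}+\sum_{j\ge1}(-t)^{-j}Q_{a,j}.
\end{equation}
Combining the two formulas gives
\begin{equation}\label{eq:out}
P_{a,-i}=(-t)^i\rho_a(P)-\sum_{j>i}(-t)^{i-j}Q_{a,j}\qquad(i\ge0).
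\end{equation}
Let $v$ be the valuation of $K$ with $v(x)=1$.

\begin{lem}\label{lem:growth}
{\rm(i)} The residues $\rho(P^a)$ are regular.

{\rm(ii)} There is a constant $C$ such that, for all $m\ge0$, the coefficients of $t^{-m}$ in $\rho(P^*)$ and $\rho(\sigma P^*)$ have valuation at least $m(m+1)/4-C$.
\end{lem}

\begin{proof}
Put $i(b)=\lceil b/p\rceil-1$, and call $|i(b)|-k$ the \emph{defect} of a monomial $t^ky^bq^d$. By \eqref{eq:rho}, a monomial $t^{-m}q^d$ occurs in $\rho(P)$ only if $P$ contains a monomial of defect $m$ with the same $d$. By \eqref{eq:in}, if $P$ contains a monomial with $b\le0$, then it contains one with $b>0$, the same $d$, and at least the same defect. So it suffices to consider monomials with $b>0$.

(i) Here $\kappa=p-1$. Suppose that $P^a$ or $\sigma P^a$ contains a monomial of positive defect with $b>0$. Then $i=i(b)\ge1$ and $b>ip$. Hence $\kappa-b<(1-i)p$, so $i(\kappa-b)\le-i$. Applying $\sigma$ gives a monomial of positive defect whose $d$ is smaller by $(2b-\kappa)/4>p/4$. This cannot go on, since $d$ is bounded below.

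(ii) Here $\kappa=2p-1$. Let $d(m)$ be the infimum of $d$ over the monomials of $P^*$ and $\sigma P^*$ of defect at least $m$. Take such a monomial with $m\ge1$ and $b>0$. It is not the leading monomial, which has $i(b)=0$. Therefore $k\ge1$, and $i=i(b)\ge m+1$. From $b>ip$ we get $i(\kappa-b)\le1-i$ and
\[
(2b-\kappa)/4\ge p(i-1)/2\ge pm/2.
\]
So $\sigma$ lowers the defect by at most $1$, and lowers $d$ by at least $pm/2$. Hence $d(m)\ge d(m-1)+pm/2$, and $d(m)\ge d(0)+pm(m+1)/4$.
\end{proof}

\subsection{Normalized residues}
Let $M$ be the square matrix with rows $\rho(P^a)$, and $M_1$ the one with rows $\ev(N^a)$, for odd $a<p-1$. By \eqref{eq:top} and Lemma \ref{lem:growth}(i), $M$ is a diagonal matrix of powers of $q$ times a matrix over $\C[t][[q]]$ congruent to $1$ modulo $q$. So $M^{-1}$ exists and is regular. By Lemma \ref{lem:tone}, $M_1$ is invertible too. For a solution $P$, put
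\[
\hrho(P)=\rho(P)M^{-1}M_1.
\]

\begin{prop}\label{prop:norm}
{\rm(i)} $\hrho(P^a)=\ev(N^a)$ for all $0<a<p-1$.

{\rm(ii)} The vectors $\hrho(P^*)$ and $\hrho(\sigma P^*)$ are self-dual and satisfy the bound of Lemma \ref{lem:growth}{\rm(ii)}. At $t=1$ they equal $\ev(N[p-1,p])$ and $\ev(\sigma N[p-1,p])$.
\end{prop}

\begin{proof}
Let $P=\sum f_a\ell_a$ be one of $P^a,P^*,\sigma P^*$. Let $P'=\sum f'_a\ell_a$ be one of the series $P[p+1-r,r]$ with $r<p$ odd. Let $\Gamma$ be the part of $\overline PP'$ in which the exponent of $y$ is divisible by $p$. Multiplying out gives
\begin{align*}
(1-t^2\xi^2)(1-t^{-2}\xi^2)\Gamma={}&\sum_{a=1}^{p-1}\overline{f_a}\,\big((\xi+\xi^{-1})f'_{p-a}-(t+t^{-1})f'_a\big)\\
&+(\xi^2+\xi^{-2}-t^2-t^{-2})\overline{f_p}f'_p.
\end{align*}
The left side is self-dual by Proposition \ref{prop:dual}, and the right side is invariant under $\xi\mapsto\xi^{-1}$. So the value of the right side at $\xi=t$ is self-dual. This value is
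\[
-(t+t^{-1})\sum_{a\text{ odd}}\overline{\rho_a(P)}\,\rho_a(P').
\]
The matrix $M'$ with columns $\rho(P')$ is invertible by \eqref{eq:top}, and we have shown that $\overline{\rho(P)}M'=\rho(P)\overline{M'}$. In particular $\overline MM'=M\overline{M'}$. Hence $\rho(P)M^{-1}$ is self-dual, and so is $\hrho(P)$.

The values at $t=1$ come from Lemma \ref{lem:tone}. The vector $\hrho(P^a)$ is regular and self-dual, so it does not depend on $t$. This proves (i). Multiplication by a regular matrix preserves the bound of Lemma \ref{lem:growth}(ii), with another constant. This proves (ii).
\end{proof}

\subsection{A determinant}
In this subsection $\kappa=2p-1$, and we consider solutions $P$ of level $\kappa$ in which all exponents of $y$ are odd. We encode $P$ by the column vector $u=(q^{-b/4}P_b)_{b\text{ odd}}$. Its entries have valuations bounded below. The corresponding entry of $\sigma P$ at $\kappa-b$ is again $u_b$.

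Let $\pi u=(u_b)_{b\in I}$, and let $\iota$ be extension by zero from $I$. Define an infinite matrix $S$ as follows. Its rows with $b\le0$ are the right sides of \eqref{eq:in}, written in the coordinates $u$. Its rows with $b\ge\kappa$ are the same expressions for $\sigma P$. Its rows with $b\in I$ are zero. Then
\begin{equation}\label{eq:u}
u=\iota\pi u+Su.
\end{equation}
Similarly the right side of \eqref{eq:rho} defines a matrix $R$, with rows indexed by $I$, such that
\[
(Ru)_b=q^{-b/4}\rho_b(P)\quad(b<p),\qquad (Ru)_b=q^{-(\kappa-b)/4}\rho_{\kappa-b}(\sigma P)\quad(b\ge p).
\]
We have $S_{bb'}\in q^{|b-b'|/4}\Z[t]$, and this entry vanishes unless $b\le0<b'$ or $b'<\kappa\le b$. So $S$ has finitely many nonzero entries modulo any power of $q$. Hence $\det(1-S)$ is defined, and both it and its inverse are regular.

\begin{prop}\label{prop:det}
Let $U$ be the matrix whose columns encode $p-1$ such solutions. Then $\det(RU)=\det(\pi U)/\det(1-S)$.
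\end{prop}

\begin{proof}
For $b<p$, use \eqref{eq:out} or the second formula of \eqref{eq:in} to express $u_b$. For $b\ge p$, use the same formulas for $\sigma P$. This gives an expression $GRu+S'u$, where $G$ collects the coefficients of the residues and $\pi G=1$. Since \eqref{eq:out} is a formal rearrangement of \eqref{eq:in} and \eqref{eq:rho}, we have the matrix identity
\[
S+\iota\pi=S'+GR.
\]
Like $S$, the matrices $S',G,R$ have finitely many nonzero entries modulo any power of $q$.

If $b<p$ and $S'_{bb'}\ne0$, then $b'\ge2p-b$, so that $|b'-\kappa/2|>|b-\kappa/2|$. By symmetry the last inequality also holds for $b\ge p$. Thus $S'$ is strictly triangular, and $\det(1-S')=1$.

Put $Y=(1-S)^{-1}\iota$ and $Y'=(1-S)^{-1}G$. Since $\pi S=0$, we have $\pi Y=\pi Y'=1$. Now $1-S'=(1-S)(1-Y\pi+Y'R)$, and the identity $\det(1+AB)=\det(1+BA)$ gives
\[
\det(1-Y\pi+Y'R)=\det\begin{pmatrix}0&1\\-RY&1+RY'\end{pmatrix}=\det(RY).
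\]
So $\det(RY)=1/\det(1-S)$. Finally $U=Y\pi U$ by \eqref{eq:u}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:formula}

We first turn residues into theta functions of a new variable $w$. We then identify the function attached to $P^*$ by its poles.

\subsection{Residues as theta functions}
For a vector $\rho=(\rho_s)_{0<s<p}$ and $e\in\{0,1\}$, put
\[
\phi_e(\rho)=\sum_{0<s<p,\ s\equiv e\ (2)}\rho_sA_{s,p}(w,x).
\]
For $N\in\A_{2p-1}(y,q)$ and for a solution $P$ of level $2p-1$, both with odd exponents, define
\[
\B(N)=\phi_0(\ev N)+\phi_1(\ev\sigma N),\qquad \beta(P)=\phi_0(\hrho(P))+\phi_1(\hrho(\sigma P)).
\]
The definitions give
\begin{equation}\label{eq:B}
\B(A_{\nu,2p-1})=\eta\sum_s(-1)^s\chi_{\nu,s}A_{s,p}(w,x)\qquad(\nu\in I).
\end{equation}
We also set
\[
\Omega(t,w)=\Theta_0(t)\Theta_1(w)-\Theta_1(t)\Theta_0(w)=\vartheta(tw)\vartheta(w/t).
\]
The second equality is checked by multiplying the two series for $\vartheta$.

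\begin{lem}\label{lem:massive}
The functions $\beta(\Theta_{a+1}(\xi)P^a)$, $0<a<p-1$, are the products of $\Omega(t,w)$ with the elements of a $K$-basis of $\A_{p-1}(w,x)$.
\end{lem}

\begin{proof}
Write $k=p-1$. For odd $N$ we have
\[
\phi_e(\ev N)=\sum_bN_b\sum_{m\equiv e-b\ (2)}x^{(b+pm)^2/4p}w^{b+pm}.
\]
We use the identity behind the coset construction \cite{GKO}:
\[
\frac{b^2}{4kp}+\frac{(b+pm)^2}{4p}=\frac{(b+km)^2}{4k}+\frac{m^2}4.
\]
It gives
\begin{equation}\label{eq:gko}
\phi_e(\ev A_{r,k})=\begin{cases}\Theta_0(w)A_{r,k}(w,x),&e\equiv r\pmod2,\\-\Theta_1(w)A_{k-r,k}(w,x),&e\not\equiv r\pmod2.\end{cases}
\end{equation}
By \eqref{eq:rhotheta} and Proposition \ref{prop:norm}(i),
\[
\beta(\Theta_{a+1}(\xi)P^a)=\Theta_{a+1}(t)\phi_0(\ev N^a)+\Theta_a(t)\phi_1(\ev\sigma N^a).
\]
Replace $N^a$ on the right by $A_{r,k}$ with $r\equiv a\pmod2$. By \eqref{eq:gko} the result is $-\Omega A_{k-r,k}(w,x)$ for odd $r$, and $-\Omega A_{r,k}(w,x)$ for even $r$. As $r$ varies, these exhaust the $-\Omega A_{r,k}(w,x)$, because $k$ is even. The leading terms show that the $N^a$ of each parity form a basis of the span of the $A_{r,k}$ of that parity. The lemma follows.
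\end{proof}

Write $\beta^*(t,w)=\beta(P^*)$. By Proposition \ref{prop:norm}(ii), it is self-dual and
\begin{equation}\label{eq:atone}
\beta^*(1,w)=\B(N[p-1,p]).
\end{equation}

\begin{prop}\label{prop:diag}
The matrix $(\chi_{\nu,s})$ is invertible, and there is $\epsilon\in K^\times$ such that $\beta^*(t,t)=\epsilon\eta\,\vartheta(t^2)$.
\end{prop}

\begin{proof}
Let $U$ encode the $p-1$ solutions $\Theta_{a+1}(\xi)P^a$ and $P^*$. Let $\Delta$ be the determinant of their images under $\beta$, in the basis $A_{s,p}(w,x)$. Up to a sign and a power of $q$, it is $\det(RU)\det(M^{-1}M_1)^2$. So $\Delta$ is regular by Proposition \ref{prop:det}. It is self-dual by Proposition \ref{prop:norm} and \eqref{eq:rhotheta}. Hence $\Delta\in K$.

At $t=0$ each of our solutions has exactly one exponent in $I$. This exponent is $a$ for odd $a$, it is $a+p$ for even $a$, and it is $p$ for $P^*$. Thus $\det(\pi U)\ne0$, and $\Delta\ne0$. At $t=1$ the images lie in the image of $\B$. So $\B$ is onto $\A_p(w,x)$, and \eqref{eq:B} gives the first claim.

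By counting dimensions, $\A_\kappa(w,x)$ consists of the functions $\vartheta(w^2)F(\Theta_0(w),\Theta_1(w))$, where $F$ is a binary form of degree $\kappa-2$. Let $F^*$ be the form corresponding to $\beta^*$. By Lemma \ref{lem:massive}, $\Delta$ is a $K^\times$-multiple of the resultant of $F^*$ and the linear form $\Omega$. This resultant is
\[
\pm F^*(\Theta_0(t),\Theta_1(t))=\pm\beta^*(t,t)/\vartheta(t^2).\qedhere
\]
\end{proof}

\subsection{Partial fractions}
A Laurent series $f=\sum_kf_kt^k$ over $K$ is \emph{entire} if $v(f_k)/|k|\to\infty$ as $|k|\to\infty$. A \emph{meromorphic} function is a quotient of entire ones, and it is entire if it has no pole. For real $s$, the Gauss valuation $v_s(f)=\min_k(v(f_k)+sk)$ extends to meromorphic functions.

\begin{prop}\label{prop:AL}
For $w\in\C\setminus\{0,\pm1\}$ we have
\[
\frac{\beta^*(t,w)}{\Omega(t,w)}=\frac{\epsilon}{\eta^2}\sum_{n\in\Z}x^{(p-1)n^2}w^{2(p-1)n}\frac{x^nw-x^{-n}w^{-1}}{x^nw+x^{-n}w^{-1}-t-t^{-1}}.
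\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:norm}(ii), the coordinates of $\beta^*$ are entire in $t$. Denote the left side by $\Phi(t,w)$ and the right side by $\Psi(t,w)$. Both are self-dual meromorphic functions of $t$. Their poles are at most simple, and lie at $t=z^{\pm1}$ with $z=x^nw$, $n\in\Z$.

In its second variable, $\Phi$ is a quotient of theta functions of levels $p$ and $1$. Therefore
\[
\Phi(t,w)=x^{(p-1)n^2}w^{2(p-1)n}\Phi(t,z).
\]
To first order at $t=z$ we have $\Omega(t,z)=\vartheta(z^2)\eta^3(z-t)/z$. By Proposition \ref{prop:diag}, the principal part of $\Phi(t,z)$ at $t=z$ is $\epsilon\eta^{-2}z/(z-t)$. The principal part of $(z-z^{-1})/(z+z^{-1}-t-t^{-1})$ is $z/(z-t)$. So $\Phi-\Psi$ has no pole at $t=z$, and by self-duality none at $t=z^{-1}$. Hence it is entire.

Let $s\to\infty$ in $\frac12+\N$. Proposition \ref{prop:norm}(ii) gives, with a constant $C$,
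\[
v_s(\beta^*)\ge\min_{m\ge0}\big(m(m+1)/4-sm\big)-C\ge-(s-\tfrac14)^2-C.
\]
The coefficient of $t^{-2s}$ in $\Omega$ is $-x^{s^2}\Theta_0(w)$, so $v_s(\Omega)\le-s^2$. Thus $v_s(\Phi)\to\infty$. The $n$-th term of the sum in $\Psi$ has $v_s\ge(p-1)n^2+s-|n|\ge s$, so $v_s(\Psi)\to\infty$ as well. Therefore the coefficient of $t^k$ in $\Phi-\Psi$ vanishes for every $k\le0$. By self-duality $\Phi=\Psi$.
\end{proof}

Put $t=1$ in Proposition \ref{prop:AL}. By \eqref{eq:atone} and \eqref{eq:massless} we get
\begin{equation}\label{eq:BN}
\B(N[p-1,p])=\epsilon\eta^{-2}\vartheta(w)^2\mu_{p-1}(w)=\epsilon\eta\,\vartheta(w^2)\M_{p-2}(w).
\end{equation}
In view of \eqref{eq:B}, this is \eqref{eq:main}.

\subsection{The scalar for $p=3$}
Let $p=3$. The determinant in the proof of Proposition \ref{prop:diag} does not depend on $t$, so we may compute it at $t=0$.

\begin{lem}\label{lem:zero}
At $t=0$ we have $\det(1-S)=(x)_\infty$ and $\rho_1(P[1,1])=q^{1/8}/(x)_\infty$.
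\end{lem}

\begin{proof}
At $t=0$, formula \eqref{eq:in} reads $P_b=P_{b+6|i(b)|}$ for $b\le0$. So each nonzero row of $S$ has one entry, and we regard $S$ as a partial map on the odd integers. For $k\ge1$ it acts by
\[
1-6k\mapsto1+6k\mapsto7-6k,\qquad 5-6k\leftrightarrow6k-1,\qquad 3-6k\leftrightarrow3+6k.
\]
The first family has no cycles. The products of the entries along the other cycles are $x^{2k-1}$ and $x^{2k}$. This gives the first formula.

Let $P=P[1,1]$. By the proof of Lemma \ref{lem:growth}(i), $P_b$ is divisible by $t^{|i(b)|}$. Let $e_i$ be the value of $(-t)^{-i}P_{1,-i}$ at $t=0$, so that $e_0=q^{1/8}$. The relation $Q_{1,-i}=Q_{1,i}$ gives
\[
e_i=e_{i-1}+\big((-t)^{-i}P_{1,i}\big)\big|_{t=0}.
\]
Since $\sigma P=P$, we have $P_b=q^{(b-1)/2}P_{2-b}$. For $i=2k-1$, the series $P_{1,i}=P_{6k-1}$ is a multiple of $P_{3-6k}$, and so is divisible by $t^{2k}$. For $i=2k$ we have $P_{1,i}=x^kP_{1,-i}$. Hence $e_{2k-1}=e_{2k-2}$ and $(1-x^k)e_{2k}=e_{2k-1}$. The second formula follows from \eqref{eq:rho}.
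\end{proof}

Here $M=\rho_1(P[1,1])$, and $M_1=\ev_1(A_{1,2})=\eta$ by the pentagonal number theorem. The two solutions are $\Theta_0(\xi)P[1,1]$ and $P^*$. At $t=0$ we have $\det(\pi U)=q^{1/8-1/4}q^{9/20-3/4}$. Put $r_1=\hrho_1(P^*)$ and $r_2=\hrho_2(\sigma P^*)$. Proposition \ref{prop:det} and Lemma \ref{lem:zero} give
\[
\det\begin{pmatrix}\eta\Theta_0(t)&r_1\\-\eta\Theta_1(t)&r_2\end{pmatrix}
=\Big(\frac{\eta\,(x)_\infty}{q^{1/8}}\Big)^2\frac{q^{3/4}\det(\pi U)|_{t=0}}{(x)_\infty}=q^{13/40}(x)_\infty^3=x^{-1/60}\eta^3.
\]
On the other hand $\beta^*=-r_1A_{2,3}(w,x)-r_2A_{1,3}(w,x)$, and \eqref{eq:gko} gives $\eta A_{s,3}(w,x)=\Theta_{s-1}(w)\vartheta(w^2)$. Therefore
\[
\beta^*(t,t)=-\eta^{-1}\big(\Theta_1(t)r_1+\Theta_0(t)r_2\big)\vartheta(t^2)=-x^{-1/60}\eta\,\vartheta(t^2).
\]
So $\epsilon=-x^{-1/60}$, and Theorem \ref{thm:main} is proved. \qed

\section{Modular properties}\label{sec:mod}

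It remains to deduce Theorem \ref{thm:nonmod} and Corollary \ref{coro:three}. We write $\psi_s(w)=A_{s,p}(w,x)/A_{1,2}(w,x)$. These are Jacobi forms of weight $0$ and index $p-2$ for a subgroup of finite index, and the $\chi_{\nu,s}$ are modular functions \cite{KP}.

We use Zwegers' completion of the Appell--Lerch sum (\cite[Chapter 3]{Zw}; see also \cite[\S4]{EH}). For $0<r<m$ put
\[
S_r(\tau)=\sum_{b\equiv r\ (2m)}b\,x^{b^2/4m},\qquad R_r(\tau)=\int_{-\overline\tau}^{\sqrt{-1}\infty}\frac{S_r(z)\,dz}{\big(-\sqrt{-1}(z+\tau)\big)^{1/2}}.
\]
The $S_r$ are nonzero cusp forms of weight $3/2$. There is a constant $\gamma_m\ne0$ such that
\[
\mu_m(w)+\gamma_m\sum_{r=1}^{m-1}R_r(\tau)A_{r,m}(w,x)
\]
transforms under $SL_2(\Z)$ as a Jacobi form of weight $1$ and index $m$.

\begin{proof}[{\bf Proof of Theorem \ref{thm:nonmod}}]
Suppose that all $\mathsf E_\nu/\mathsf E_p$ are modular functions. By \eqref{eq:main}, $\M_{p-2}=c\sum_sn_s\psi_s$ with $c\in K^\times$ and modular functions $n_s$. Putting $w=1$ shows that $c^{-1}=\sum_sn_s\psi_s(1)$ is a modular function too. So $\M_{p-2}$ transforms with weight $0$ and index $p-2$ under a subgroup $\Gamma$ of finite index.

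Let $m=p-1\ge2$. By \eqref{eq:massless}, $\mu_m$ transforms under $\Gamma$ with weight $1$ and index $m$. Hence so does $\sum_rR_rA_{r,m}(w,x)$. This function vanishes at $w=1$. Differentiating there, we see that $F=\sum_rR_rS_r$ has weight $2$ for $\Gamma$.

We conclude by the Stokes argument of \cite{BF}. Write $Y=\operatorname{Im}\tau$. Since $Y^{3/4}|S_r|$ is bounded, the integral gives $R_r=O(Y^{-1/4})$ on the whole upper half plane. So $Y|F|$ is bounded by a multiple of $\sum_rY^{3/4}|S_r|$, which decays exponentially at every cusp. Therefore the integral of $d(F\,d\tau)$ over a fundamental domain of $\Gamma$ is zero. But $\partial F/\partial\overline\tau$ is a nonzero constant times $Y^{-1/2}\sum_r|S_r|^2$. This is a contradiction.

Finally, suppose that a nonzero multiple $c\ch L[p-1,p]$ were a Jacobi form. On a smaller subgroup each $A_{\nu,2p-1}/A_{1,2}$ is a Jacobi form of weight $0$, and these functions are linearly independent. So the ratios $\mathsf E_\nu/\mathsf E_p$ would be modular functions.
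\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{coro:three}}]
The coefficients of $Z$ in the basis $\psi_1,\psi_2$ are modular functions, and $(\chi_{\nu,s})$ is invertible. So $g_1,g_3$ are modular functions. The proof of Lemma \ref{lem:massive}, at $t=1$, gives
\[
\B\big(\Theta_0(\xi)A_{1,2}(y,q)\big)=-\vartheta(w)^2\vartheta(w^2).
\]
Together with \eqref{eq:BN}, \eqref{eq:EOT} and \eqref{eq:B}, this yields
\[
\B\Big(x^{1/60}N[2,3]-\frac{H}{24\eta^2}\Theta_0(\xi)A_{1,2}\Big)=-\frac\eta{24}\vartheta(w^2)Z=\B\big(g_1A_{1,5}+g_3A_{3,5}\big).
\]
The map $\B$ is injective, and $x^{1/60}N[2,3]=q^{3/8}A_{1,2}\ch L(\Lambda_0+2\Lambda_1)$. Dividing by $A_{1,2}(y,q)$ gives the formula. The last assertion holds because $0$, $\Lambda_0+2\Lambda_1$ and $2\Lambda_0+\Lambda_1$ are the only restricted weights of level divisible by $3$.
\end{proof}

\end{document}
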